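# A short proof of the factorization theorem for split affine quantum symmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Przeździecki proved that the Drinfeld–Cartan series of the generalized $q$-Onsager algebra of type A equals $\phi_i^-(z^{-1})\phi_i^+(Cz)$ up to a scalar series and terms of positive degree, and that it is group-like to the same accuracy. We give a short proof that treats all ranks, all parameters and the coproduct at once. Only two Drinfeld generators at each node have to be estimated directly; the commutation relations force the rest. The error term we obtain is sharper. A supplement extends the result to types D and E.

## 1. Introduction

Let $U=U_q(L\mathfrak{sl}_{N+1})$, and let $\eta_{\mathbf s}\colon\mathcal O\to U$ be the coideal embedding of the generalized $q$-Onsager algebra. The main theorem of [P] (Theorem 1.1, stated in full in Theorem 7.5 and the last corollary of §9) is
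$$\eta_{\mathbf s}(\grave\Theta_i(z))\equiv \xi_{\mathbf s}(\grave\Theta_i(z))\,\phi_i^-(z^{-1})\phi_i^+(Cz)\pmod{U_+[[z]]},$$
together with a coproduct formula. Here $\xi_{\mathbf s}$ is a character and $U_+$ is the span of the elements of positive degree.

**Previous work.** The proof in [P] has three stages.

- In rank one with $\mathbf s=0$, the degree-one part of the current $\sum_{r\ge0} A_rz^r$, and then the degree-zero part of $\grave\Theta(z)$, are computed in closed form (§4).
- A second calculation with generating series handles $\mathbf s\ne0$ (§§6–7).
- Higher rank is reduced to rank one, using reduced expressions for the fundamental weights and a vanishing result for the remainder terms (§9).

Li and Przeździecki extended this method to types B, C, D [LP1] and to quasi-split type AIII [LP2], taking the rank-one theorem as input. Baseilhac and Gainutdinov [BG] gave an independent proof in rank one, with exact formulas, by constructing an FRT presentation. Analogues for twisted Yangians are in [Lu, HL]. There are also exact formulas for the Drinfeld coproduct (see [ALPV] and the work of Lu and Pan discussed there), but they concern a different, topological embedding.

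**What is new.** We prove one statement about the coaction, Theorem 1, of which the factorization and coproduct formulas are specializations. The proof has three ingredients.

1. An induction along the Dynkin diagram estimates the coaction on $A_{i,-1}$ and $H_{i,1}$.
2. Commutation with $H_{i,1}$ excludes lowering operators from the coaction on every $\Theta_{i,m}$.
3. The remaining Cartan part is determined by its commutators with $F_1,\dots,F_N$.

There is no reduction to rank one and no separate argument for $\mathbf s\neq0$. The positive components of the currents are never computed, and no coproduct formula for the Drinfeld generators of $U$ is used. The proof also shows that the error term contains no lowering operators, which is the $q$-analogue of [Lu, Conjecture 5.2]. To my knowledge this refinement is new in higher rank, and the theorem is new in type E. Non-simply-laced types are not treated.

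No result of [P] is assumed. Three of its ideas reappear and are proved here: writing $A_{i,-1}$ as an iterated $q$-commutator, the vanishing of certain mixed terms in that commutator, and the recursion by $\operatorname{ad}H_{i,1}$.

## 2. Setting and statement

We use the conventions of [P]. The number $q\in\mathbb C^\times$ is not a root of unity, $[m]=(q^m-q^{-m})/(q-q^{-1})$, and $[x,y]_v=xy-vyx$. Let $N\ge1$, and let $a_{jk}=(\alpha_j,\alpha_k)$, $0\le j,k\le N$, be the Cartan matrix of type $A_N^{(1)}$. Let $\theta$ be the highest root and $\delta=\alpha_0+\theta$.

### The quantum loop algebra

The algebra $U$ has Chevalley generators $E_j,F_j,K_j^{\pm1}$ $(0\le j\le N)$, with $K_\delta=1$. Its counit is $\varepsilon$, and its coproduct is
$$\Delta E_j=E_j\otimes1+K_j\otimes E_j,\qquad \Delta F_j=F_j\otimes K_j^{-1}+1\otimes F_j,\qquad \Delta K_j=K_j\otimes K_j.$$
It also has Drinfeld generators $x^\pm_{i,r}$ and $h_{i,m}$ $(1\le i\le N,\ r\in\mathbb Z,\ m\ne0)$, with $x^+_{i,0}=E_i$ and $x^-_{i,0}=F_i$ [Be].

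It is graded by the finite root lattice: $\deg x^\pm_{i,r}=\pm\alpha_i$, $\deg h_{i,m}=0$, and $\deg F_0=\theta=-\deg E_0$. For homogeneous $y$ we have $K_\mu y=q^{(\mu,\deg y)}yK_\mu$. Put
$$\phi_i^\pm(z)=\sum_{k\ge0}\phi^\pm_{i,\pm k}z^{\pm k}=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{m\ge1}h_{i,\pm m}z^{\pm m}\Big).$$
We use the Drinfeld relations
$$[h_{i,m},x^\pm_{j,r}]=\pm\tfrac{[ma_{ij}]}{m}\,x^\pm_{j,r+m},\tag{1}$$
$$[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\,\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q-q^{-1}},\tag{2}$$
$$[x^-_{i,r+1},x^-_{i,s}]_{q^{-2}}+[x^-_{i,s+1},x^-_{i,r}]_{q^{-2}}=0.\tag{3}$$

Let $U^<$, $U^0$, $U^>$ be the subalgebras generated by the $x^-_{i,r}$, by the $K_i^{\pm1},h_{i,m}$, and by the $x^+_{i,r}$, respectively. We use the triangular decomposition [H]:

**(TD)** Multiplication $U^<\otimes U^0\otimes U^>\to U$ is bijective. The algebra $U^0$ is the polynomial ring in the $h_{i,m}$ over the Laurent polynomial ring in $K_1,\dots,K_N$. The $x^-_{i,r}$ are linearly independent.

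Let $U_+$ be the span of the homogeneous elements whose degree is a nonzero sum of finite simple roots, and set
$$U_{++}=U_+\cap U^0U^>.$$
This is an ideal of the subalgebra $U^0U^>$, with complement $U^0$.

### The coideal subalgebra

Fix $c_0,\dots,c_N\in\mathbb C^\times$. Put $\kappa_j=q^2c_j$, define $\kappa_\mu$ multiplicatively in $\mu$, and put
$$C=\kappa_\delta,\qquad G_j=-K_j^{-1}E_j.$$
The algebra $\mathcal O$ is generated by $B_0,\dots,B_N$. Its relations are $[B_j,B_k]=0$ if $a_{jk}=0$, $[[B_j,B_k]_q,B_j]_q=\kappa_jB_k$ if $a_{jk}=-1$, and the $q$-Dolan–Grady relations if $N=1$.

By [K], the map $\eta_0\colon B_j\mapsto F_j-c_jE_jK_j^{-1}=F_j+\kappa_jG_j$ embeds $\mathcal O$ in $U$ as a right coideal subalgebra. So $\Delta$ induces a homomorphism $\Delta\colon\mathcal O\to\mathcal O\otimes U$ with $(\mathrm{id}\otimes\varepsilon)\Delta=\mathrm{id}$. In $\mathcal O\otimes U$ we write $y$ for $1\otimes y$ and $b_j$ for $B_j\otimes1$. Then
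$$\Delta B_j=F_j+\kappa_jG_j+b_jK_j^{-1}.\tag{4}$$

Let $\mathbf s\in\mathbb C^{N+1}$ be any parameter for which $\eta_{\mathbf s}\colon B_j\mapsto\eta_0(B_j)+s_jK_j^{-1}$ defines a homomorphism $\mathcal O\to U$. For $N=1$ every $\mathbf s$ qualifies. Put $\xi_{\mathbf s}=\varepsilon\eta_{\mathbf s}$. Checking on generators gives
$$\eta_{\mathbf s}=(\xi_{\mathbf s}\otimes\mathrm{id})\Delta,\qquad \Delta\eta_{\mathbf s}=(\eta_{\mathbf s}\otimes\mathrm{id})\Delta.\tag{5}$$

Lu and Wang [LW, Theorems 2.16 and 3.13], building on [BK], construct generators $A_{i,r}$ and $H_{i,m}$ of $\mathcal O$ $(1\le i\le N,\ r\in\mathbb Z,\ m\ge1)$, with $A_{i,0}=B_i$. Define
$$\Theta_i(z)=\sum_{m\ge0}\Theta_{i,m}z^m=\frac1{q-q^{-1}}\exp\Big((q-q^{-1})\sum_{m\ge1}H_{i,m}z^m\Big),$$
$$\grave\Theta_i(z)=(q-q^{-1})\frac{1-q^{-2}Cz^2}{1-Cz^2}\,\Theta_i(z).$$
Thus $\Theta_{i,0}$ is a scalar and $\Theta_{i,1}=H_{i,1}$. The following are among the defining relations of Lu and Wang:
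$$[H_{i,m},H_{j,n}]=0,\qquad [H_{i,m},A_{j,r}]=\tfrac{[ma_{ij}]}m\,(A_{j,r+m}-C^mA_{j,r-m}),\tag{6}$$
$$[A_{i,r},A_{i,r+1}]_{q^{-2}}=c_iC^rH_{i,1},\tag{7}$$
and, for $m\ge2$,
$$[A_{i,-1},A_{i,m-1}]_{q^{-2}}+[A_{i,m-2},A_{i,0}]_{q^{-2}}=c_i\big(C^{-1}\Theta_{i,m}-q^{-2}\Theta_{i,m-2}+\delta_{m,2}\Theta_{i,0}\big).\tag{8}$$

### The definition of the Drinfeld generators

Each element $w$ of the extended affine Weyl group gives an automorphism of $U$ [Lus, Be]. It also gives an automorphism of the universal form of $\mathcal O$, in which the $\kappa_j$ are central indeterminates [LW, §2 and Lemmas 3.4, 3.5]. We write $T_w$ for both, and specialize the $\kappa_j$ after applying it.

We have $T_{uw}=T_uT_w$ when lengths add, $T_wK_\mu=K_{w\mu}$, $T_w\kappa_\mu=\kappa_{w\mu}$, and
$$T_jF_j=G_j,\qquad T_jE_j=-F_jK_j,\qquad T_jB_j=\kappa_j^{-1}B_j.$$
The three families $X=F,G,B$ obey the same rules:

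**(B1)** If $a_{jk}=0$, then $T_jX_k=X_k$ and $[X_j,X_k]=0$. If $a_{jk}=-1$, then $T_jX_k=[X_k,X_j]_q$.

**(B2)** If $w\alpha_j=\alpha_k$, then $T_wX_j=X_k$.

In particular, $T_j^{-1}X_k=T_kX_j=[X_j,X_k]_q$ when $a_{jk}=-1$.

The fundamental weight $\omega_i$ acts by $\omega_i\alpha_j=\alpha_j-\delta_{ij}\delta$ for $1\le j\le N$. With signs $o(i)$ alternating along the finite Dynkin diagram, one has by definition
$$x^-_{i,1}=o(i)T_{\omega_i}F_i,\qquad x^+_{i,-1}=o(i)T_{\omega_i}E_i,\qquad A_{i,-1}=o(i)T_{\omega_i}B_i.\tag{9}$$

### The theorem

Write $\Phi_i(z)=\phi_i^-(z^{-1})\phi_i^+(Cz)$.

**Theorem 1.** *For $1\le i\le N$,*
$$\Delta\grave\Theta_i(z)\equiv\grave\Theta_i(z)\otimes\Phi_i(z)\pmod{(\mathcal O\otimes U_{++})[[z]]}.$$

**Corollary 2.** *For all $\mathbf c$ and $\mathbf s$ as above,*
$$\eta_{\mathbf s}(\grave\Theta_i(z))\equiv\xi_{\mathbf s}(\grave\Theta_i(z))\,\Phi_i(z)\pmod{U_{++}[[z]]},$$
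*where $\xi_0(\grave\Theta_i(z))=1$. Moreover,*
$$\Delta\eta_{\mathbf s}(\grave\Theta_i(z))\equiv\eta_{\mathbf s}(\grave\Theta_i(z))\otimes\eta_0(\grave\Theta_i(z))\pmod{(\eta_{\mathbf s}(\mathcal O)\otimes U_{++})[[z]]}.$$

Since $U_{++}\subset U_+$, Corollary 2 contains the factorization and coproduct theorems of [P] in their most general form.

## 3. Two initial estimates

Let $\mathcal B=\mathcal O\otimes U^0U^>$. This is a subalgebra of $\mathcal O\otimes U$.

**Proposition 3.** *For $1\le i\le N$,*
$$\Delta A_{i,-1}\in x^-_{i,1}+\mathcal B,\qquad \Delta H_{i,1}\in Ch_{i,1}-h_{i,-1}+\mathcal O\otimes U^>.$$

For a nonempty interval $I\subset[1,N]$, put $\alpha_I=\sum_{k\in I}\alpha_k$ and $K_I=K_{\alpha_I}$. For $X=F,G,B$ define
$$W_{[1,N]}(X)=X_0,\qquad W_{I\setminus j}(X)=[X_j,W_I(X)]_q\quad(|I|\ge2,\ j\text{ an endpoint of }I).$$
The order in which left and right endpoints are removed is irrelevant, because generators on opposite sides of a nonempty interval commute. The expression $W_I(X)$ is multilinear in the $X_k$ with $k\in[0,N]\setminus I$. Put
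$$g_I=\kappa_{\delta-\alpha_I}W_I(G),\qquad f_I=W_I(F)K_I^{-1}.$$
These elements have degrees $-\alpha_I$ and $\alpha_I$. We abbreviate the subscript $\{i\}$ to $i$.

**Lemma 4.** *We have*
$$x^-_{i,1}=o(i)W_i(G),\qquad x^+_{i,-1}=-o(i)f_i,\qquad A_{i,-1}=o(i)\kappa_iC^{-1}W_i(B).$$

*Proof.* An endpoint $j$ of an interval $I$ with $|I|\ge2$ has exactly one neighbour $k\notin I$ in the affine diagram. The operator $T_j^{-1}$ replaces $X_k$ by $[X_j,X_k]_q$. It fixes the other letters of $W_I$, and these commute with $X_j$. Hence $T_j^{-1}W_I=W_{I\setminus j}$, and so
$$W_i(X)=T_u^{-1}X_0,\qquad\text{where } u=s_1\cdots s_{i-1}\,s_N\cdots s_{i+1}\ \text{ satisfies } u\alpha_i=\theta.$$

Put $w=\omega_is_i$. Then $w\alpha_i=\delta-\alpha_i>0$, so $T_{\omega_i}=T_wT_i$. Also $w^{-1}\alpha_j=s_i\alpha_j+\delta_{ij}\delta>0$ for $1\le j\le N$, so $\ell(uw)=\ell(u)+\ell(w)$. Since $uw\alpha_i=\alpha_0$, rule (B2) gives $T_uT_wX_i=X_0$, that is, $T_wX_i=W_i(X)$. Now apply (9), using $T_wK_i=K_i^{-1}$ and $T_w\kappa_i=C\kappa_i^{-1}$. ∎

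**Lemma 5.** *Each $f_I$ lies in $U^>$. If $j\in I$ and $|I|\ge2$, then $[F_j,f_I]=f_{I\setminus j}K_j^{-1}$ when $j$ is an endpoint, and $[F_j,f_I]=0$ otherwise.*

*Proof.* For any $y$ we have
$$[F_j,yK_I]_v=[F_j,y]K_I,\qquad\text{where } v=q^{(\alpha_j,\alpha_I)}.\tag{10}$$
If $j$ is an endpoint, then $v=q$, and (10) with $y=f_I$ is the first formula. If $j$ is interior, then $v=1$, and $F_j$ commutes with every letter of $W_I(F)$. This gives the second formula.

Let $j$ again be an endpoint. Then $E_j$ commutes with $W_I(F)$, and $K_jW_I(F)=qW_I(F)K_j$. Therefore
$$[E_j,W_{I\setminus j}(F)]=\Big[\frac{K_j-K_j^{-1}}{q-q^{-1}},W_I(F)\Big]_q=W_I(F)K_j^{-1}.$$
Equivalently, $f_I=[E_j,f_{I\setminus j}]_{q^{-1}}$. Since $f_i=\pm x^+_{i,-1}$, induction on $|I|$ gives $f_I\in U^>$. ∎

*Proof of Proposition 3.* For an interval $I$, possibly empty, let $\mathcal N_I\subset\mathcal O\otimes U^>$ be the subalgebra generated by
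$$\mathcal O\otimes1,\qquad E_k\ \ (k\in[1,N]\setminus I),\qquad f_J\ \ (J\supsetneq I).$$
It is normalized by the $K_\mu$, and it grows as $I$ shrinks. We show by descending induction that, for nonempty $I$,
$$\Delta W_I(B)=g_I+(f_I+n)K_I\quad\text{for some }n\in\mathcal N_I.\tag{11}$$
For $I=[1,N]$ this is (4), with $n=b_0$.

Assume (11), let $j$ be an endpoint of $I$, and put $v=q^{(\alpha_j,\alpha_I)}$. We allow $I=\{j\}$, in which case $v=q^2$. We claim that
$$[\Delta B_j,\Delta W_I(B)]_v\ \in\ [\kappa_jG_j,g_I]_v+[F_j,f_I]K_I+\mathcal N_{I\setminus j}K_{I\setminus j}.\tag{12}$$
Expand the left side using (4), (10) and (11). Besides the two explicit terms of (12), there are three others.

- *The term $[F_j+b_jK_j^{-1},\,g_I]_v$.* The element $g_I$ has degree $-\alpha_I$, and it is $K_I$ times a polynomial in the $E_k$ with $k\ne j$. So $F_jg_I=vg_IF_j$ and $K_j^{-1}g_I=vg_IK_j^{-1}$, and the term vanishes.

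- *The term $[(b_j-c_jE_j)K_j^{-1},\,(f_I+n)K_I]_v$.* It lies in $\mathcal N_{I\setminus j}K_{I\setminus j}$, because $b_j,E_j,f_I,n$ all lie in $\mathcal N_{I\setminus j}$.

- *The term $[F_j,n]K_I$.* By Lemma 5, the derivation $[F_j,\cdot\,]$ sends each generator of $\mathcal N_I$ either to $0$ or to some $f_{J\setminus j}K_j^{-1}$ with $J\setminus j\supsetneq I\setminus j$. By the Leibniz rule, $[F_j,n]\in\mathcal N_{I\setminus j}K_j^{-1}$.

This proves (12). When $|I|\ge2$, (12) is exactly (11) for $I\setminus j$, which completes the induction.

Now take $I=\{i\}$. By Lemma 4, (11) gives the first assertion of the proposition. By (7) and Lemma 4, $H_{i,1}=-o(i)[B_i,W_i(B)]_{q^2}$. So (12) shows that, modulo $\mathcal N_\emptyset\subset\mathcal O\otimes U^>$,
$$\begin{aligned}\Delta H_{i,1}&\equiv-C[G_i,x^-_{i,1}]_{q^2}+[F_i,x^+_{i,-1}]K_i\\&=CK_i^{-1}[x^+_{i,0},x^-_{i,1}]-[x^+_{i,-1},x^-_{i,0}]K_i\ =\ Ch_{i,1}-h_{i,-1}.\end{aligned}$$
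The last equality is (2). ∎

## 4. Proof of the theorem

By (2), $[\mathcal O\otimes U^>,x^-_{i,r}]\subset\mathcal B$. So Proposition 3 and (1) give
$$\Delta H_{i,1}\in\mathcal B,\qquad[\Delta H_{i,1},x^-_{i,r}]\equiv[2]\,(x^-_{i,r-1}-Cx^-_{i,r+1})\pmod{\mathcal B}.\tag{13}$$

**Step 1: $\Delta A_{i,r}\in x^-_{i,-r}+\mathcal B$ for all $i$ and $r$.**

This holds for $r=0$ by (4), and for $r=-1$ by Proposition 3. By (6), $[H_{i,1},A_{i,r}]=[2](A_{i,r+1}-CA_{i,r-1})$. Comparing with (13) gives the claim by induction in both directions.

**Step 2: $\Delta H_{i,m}\in\mathcal B$ for all $i$ and $m$.**

Let
$$\mathcal M_i=\mathcal B\oplus\bigoplus_{r\in\mathbb Z}x^-_{i,r}\mathcal B.$$
By (TD), this is a free right $\mathcal B$-module with basis $1$ and the $x^-_{i,r}$. By (1) and (2), it is also stable under left multiplication by $\mathcal B$.

Apply $\Delta$ to the left side of (8) and use Step 1. Modulo $\mathcal M_i$, the result is
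$$[x^-_{i,1},x^-_{i,1-m}]_{q^{-2}}+[x^-_{i,2-m},x^-_{i,0}]_{q^{-2}},$$
which is zero by (3). By induction on $m$, every $\Delta\Theta_{i,m}$ therefore lies in $\mathcal M_i$. Write it as a finite sum
$$\Delta\Theta_{i,m}=y+\sum_rx^-_{i,r}y_r,\qquad y,y_r\in\mathcal B.$$
Since $\Theta_{i,m}$ commutes with $H_{i,1}$, (13) gives
$$\sum_r\Big([2](x^-_{i,r-1}-Cx^-_{i,r+1})\,y_r+x^-_{i,r}\,[\Delta H_{i,1},y_r]\Big)\in\mathcal B.$$
Suppose some $y_r$ is nonzero, and take the least such $r$. Then the coefficient of $x^-_{i,r-1}$ in this sum is $[2]y_r\ne0$, a contradiction. So all the $\Delta\Theta_{i,m}$ lie in $\mathcal B$. The $\Delta H_{i,m}$ are polynomials in them, so they lie in $\mathcal B$ too.

**Step 3: an element $p\in\mathcal O\otimes U^0$ that commutes with $F_1,\dots,F_N$ lies in $\mathcal O\otimes1$.**

Expanding in a basis of $\mathcal O$, we may assume that $p\in U^0$. For $1\le j\le N$, define a homomorphism $\sigma_j\colon U^0\to U^0[t^{\pm1}]$ by
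$$K_k\mapsto q^{-a_{kj}}K_k,\qquad h_{k,m}\mapsto h_{k,m}-\tfrac{[ma_{kj}]}m\,t^m.$$
If $\sigma_j(p)=\sum_rp_rt^r$, then (1) gives $pF_j=\sum_rx^-_{j,r}p_r$. By (TD), the hypothesis thus says that $\sigma_j(p)=p$ for every $j$.

Write $p=\sum_\mu K_\mu P_\mu$, where the $P_\mu$ are polynomials in the $h_{k,m}$. If $P_\mu\ne0$, comparing its terms of top degree gives $q^{-(\mu,\alpha_j)}=1$ for every $j$, so $\mu=0$.

Thus $p$ is a polynomial in the $h_{k,m}$. It is invariant under the translation $\sigma_j$, and hence under all multiples of that translation. So the corresponding directional derivative vanishes:
$$\sum_{k,m}\frac{[ma_{kj}]}m\,t^m\,\frac{\partial p}{\partial h_{k,m}}=0\qquad(1\le j\le N).$$
Take the coefficient of $t^m$. The matrix $([ma_{kj}])_{1\le k,j\le N}$ has determinant $[m]^{N-1}[(N+1)m]\ne0$. Hence all partial derivatives of $p$ vanish, and $p$ is a scalar.

**Step 4: conclusion.**

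Let $\pi\colon\mathcal B\to\mathcal O\otimes U^0$ be the projection onto degree zero in the second factor. It is an algebra homomorphism with kernel $\mathcal O\otimes U_{++}$.

Apply $\Delta$ to the second relation of (6) with $r=0$, and take the component of degree $-\alpha_j$. By Steps 1 and 2, and then by (1),
$$[\pi\Delta H_{i,m},F_j]=\tfrac{[ma_{ij}]}m\,(x^-_{j,-m}-C^mx^-_{j,m})=[C^mh_{i,m}-h_{i,-m},F_j].$$
By Step 3, there is $a\in\mathcal O$ such that
$$\pi\Delta H_{i,m}=a\otimes1+1\otimes(C^mh_{i,m}-h_{i,-m}).$$
The counit kills $U_{++}$ and the $h_{i,\pm m}$, so applying $\mathrm{id}\otimes\varepsilon$ gives $a=H_{i,m}$. Finally,
$$\Phi_i(z)=\exp\Big((q-q^{-1})\sum_{m\ge1}(C^mh_{i,m}-h_{i,-m})z^m\Big).$$
Exponentiating therefore gives $\pi\Delta\grave\Theta_i(z)=\grave\Theta_i(z)\otimes\Phi_i(z)$, which is Theorem 1. ∎

*Proof of Corollary 2.* By (5), applying $\xi_{\mathbf s}\otimes\mathrm{id}$ to Theorem 1 gives the first congruence.

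The character $\xi_0$ kills every $B_j$. So it kills $A_{i,0}$ and, by Lemma 4, $A_{i,-1}$. Relations (7) and (8) then give
$$(1-q^{-2}Cz^2)\,\xi_0(\Theta_i(z))=(1-Cz^2)\,\Theta_{i,0},$$
that is, $\xi_0(\grave\Theta_i(z))=1$.

For the coproduct formula, apply $\eta_{\mathbf s}\otimes\mathrm{id}$ to Theorem 1, and use (5) together with $\Phi_i(z)\equiv\eta_0(\grave\Theta_i(z))$. ∎

## 5. Supplement: types D and E

The proof in type A is complete. The definitions and cited facts of §2 hold in every simply-laced type, and a short addition gives the following.

**Theorem 6.** *Theorem 1 and Corollary 2 also hold in types D and E.*

*Proof.* The matrix $([ma_{kj}])$ equals $[m](q^m+q^{-m}-\Gamma)$, where $\Gamma$ is the adjacency matrix of the finite Dynkin diagram. The eigenvalues of $\Gamma$ have the form $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity, so the matrix is invertible. Thus §4 applies once we have extended §3. We replace intervals by positive roots.

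*Root vectors.* Let $k$ be the unique neighbour of the node $0$. For a finite root $\gamma$, the number $(\gamma,\theta)$ is the coefficient of $\alpha_k$ in $\gamma$. The stabilizer $S$ of $\theta$ in the finite Weyl group is generated by the $s_l$ with $l\ne0,k$, and these $T_l$ fix $X_0$. So, for a positive root $\alpha$, the element
$$W_\alpha(X)=T_u^{-1}X_0$$
does not depend on the choice of $u$ in the finite Weyl group with $u\alpha=\theta$. Define $g_\alpha$ and $f_\alpha$ as before. The second paragraph of the proof of Lemma 4 proves that lemma unchanged.

If $(\alpha,\alpha_j)\in\{0,1\}$, we may also choose $u$ so that $\gamma=u\alpha_j$ is simple. Indeed, if $(\gamma,\theta)=0$, then $\gamma$ lies in the root system of $S$, so it is $S$-conjugate to a simple root. If $(\gamma,\theta)=1$, take $\gamma$ of least height in its $S$-orbit. Then $(\gamma,\alpha_l)\le0$ for $l\ne0,k$, so $2=(\gamma,\gamma)\le(\gamma,\alpha_k)$, which forces $\gamma=\alpha_k$.

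We can now transport rank-two identities by $T_u^{-1}$, using (B2). If $(\alpha,\alpha_j)=0$, we get $[F_j,W_\alpha(F)]=0$. If $(\alpha,\alpha_j)=1$, then $s_ku(\alpha-\alpha_j)=\theta$ and $T_{s_ku}=T_kT_u$, and we get
$$W_{\alpha-\alpha_j}(X)=[X_j,W_\alpha(X)]_q,\qquad [E_j,W_\alpha(F)]=0,\qquad [F_j,W_\alpha(G)]_q=0,$$
$$[W_{\alpha-\alpha_j}(F),F_j]_q=0,\qquad[W_{\alpha-\alpha_j}(B),B_j]_q=\kappa_jW_\alpha(B).\tag{14}$$
In particular, each $W_\alpha$ is an iterated $q$-commutator. As in Lemma 5, it follows that $f_\beta\in U^>$. It also follows that, for $\beta\ne\alpha_j$, the commutator $[F_j,f_\beta]$ equals $f_{\beta-\alpha_j}K_j^{-1}$ if $(\beta,\alpha_j)=1$, and is zero otherwise.

*The induction.* For $\alpha$ a positive root or zero, let $\mathcal N_\alpha$ be generated by $\mathcal O\otimes1$, all of $E_1,\dots,E_N$, and the $f_\beta$ with $\operatorname{ht}\beta>\operatorname{ht}\alpha$. Repeat the proof of (12), with $(\alpha,\alpha_j)=1$ or $\alpha=\alpha_j$. In the latter case, $[F_j,g_{\alpha_j}]_{q^2}=0$ follows from (3).

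The only change is that $n$ may now involve $E_j$. So (12) may acquire an extra term $n'K_{\alpha+\alpha_j}$ with $n'\in\mathcal N_{\alpha-\alpha_j}$. We show that $n'=0$, using the congruence
$$nK_\mu F_j\equiv q^{-(\mu,\alpha_j)}F_j\,nK_\mu\pmod{\mathcal B}\qquad(n\in\mathcal O\otimes U^>).\tag{15}$$

Suppose that $(\alpha,\alpha_j)=1$. Then
$$\Delta W_{\alpha-\alpha_j}(B)=g_{\alpha-\alpha_j}+y,\qquad y=n''K_{\alpha-\alpha_j}+n'K_{\alpha+\alpha_j},$$
with $n''\in f_{\alpha-\alpha_j}+\mathcal N_{\alpha-\alpha_j}$. Give $E_0$ loop degree $1$, $F_0$ loop degree $-1$, and the other Chevalley generators loop degree $0$. Each $g_\beta$ has loop degree $1$, while $y$ has only components of loop degree at most $0$. Apply $\Delta$ to the last identity of (14) and take the part of loop degree at most $0$. This gives $[y,\Delta B_j]_q\in\mathcal B$. By (15),
$$(q^{-3}-q)\,F_j\,n'K_{\alpha+\alpha_j}\in\mathcal B,$$
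so $n'=0$ by (TD).

Suppose that $\alpha=\alpha_j$. Absorbing a sign into $n'$, we have
$$\Delta H_{j,1}\in Ch_{j,1}-h_{j,-1}+n'K_j^2+\mathcal O\otimes U^>,$$
and $\Delta A_{j,-1}\in x^-_{j,1}+\mathcal B$ is already known. By (6) and (15),
$$[2]\,\Delta A_{j,1}\equiv[2]\,x^-_{j,-1}+(q^{-4}-1)F_j\,n'K_j^2\pmod{\mathcal B}.$$
Substitute this into (7) with $r=0$. Using (3) and (15), we obtain
$$(q^{-4}-1)(1-q^{-6})\,F_j^2\,n'K_j^2\in\mathcal M_j,$$
so again $n'=0$ by (TD).

Thus (12), and with it Proposition 3, holds in types D and E. ∎
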